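\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[left=2.3cm,right=2.3cm,top=2.3cm,bottom=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\kk}{\Bbbk}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\fb}{\mathsf{FB}}
\newcommand{\tfb}{\fb\times\fb}
\newcommand{\ub}{\mathsf{ub}}
\newcommand{\db}{\mathsf{db}}
\newcommand{\uwb}{\mathsf{uwb}}
\newcommand{\dwb}{\mathsf{dwb}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\aut}{\mathrm{Aut}}
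\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\nn}{\overline{\mathbf{n}}}
\newcommand{\cpd}{\mathscr{C}}
\newcommand{\diopd}{\mathscr{D}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Uw}{\mathscr{U}^{\mathrm{w}}}
\newcommand{\Kw}{K^{\mathrm{w}}}

\title{Comparing walled and unwalled graph complexes via semi-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Powell's theorem that computes the hairy graph complex of the cyclic operad associated to a dioperad from the hairy graph complex of the dioperad. The relevant Koszul complexes are rewritten as spaces of semi-invariants, on which the differential is a single contraction. The comparison isomorphism is then restriction to orbit representatives.

The same description determines the action of the upward Brauer category, which the original isomorphism does not record. It also gives direct proofs of the companion results for cyclic operads and for operads with unit.
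\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

A cyclic operad has an even and an odd graph complex. These originate in the work of Kontsevich \cite{K} and of Conant and Vogtmann \cite{CV}; for graphs with hairs see \cite{CKV}, and for the Feynman transform see \cite{GK}. Operads have directed analogues, studied by Dotsenko \cite{D}. Over a field $\kk$ of characteristic zero, Powell \cite{Pcyc,Pwall} realizes such complexes as Koszul complexes of modules over twisted Brauer categories, unwalled for cyclic operads and walled for operads.

In \cite{P}, Powell compares the two settings. A dioperad $\diopd$ gives a cyclic operad $\amalg_*\diopd$, in which a label may be either an input or an output. His main result is the following (\cite[Theorem 15.6]{P}, whose even case is \cite[Theorem 3]{P}). The notation is recalled in Sections \ref{sect:recollect} and \ref{sect:graph}.

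\begin{THM}[Powell]
\label{THM:main}
Let $\diopd$ be a dioperad, not required to have a unit. There are natural isomorphisms of complexes of $\kk\fb$-modules
\begin{align*}
(\kk\ub)_{(-;+)}^\sharp\otimes_{\kk\fb}\Lambda^*(\amalg_*\diopd)
&\cong
\big(\amalg_*\op(\kk\ub)_{(-;+)}^{\otimes2}\big)^\sharp\otimes_{\kk(\tfb)}
\big((\kk\uwb)_+^\sharp\otimes_{\kk(\tfb)}\Lambda^*\diopd\big),\\
(\kk\ub)_{(+;-)}^\sharp\otimes_{\kk\fb}S^*(\amalg_*\diopd)
&\cong
\big(\amalg_*\op(\kk\ub)_{(+;-)}^{\otimes2}\big)^\sharp\otimes_{\kk(\tfb)}
\big((\kk\uwb)_-^\sharp\otimes_{\kk(\tfb)}S^*\diopd\big).
\end{align*}
The same isomorphisms hold with the two hairy graph complexes in each line replaced by their homology.
\end{THM}

The proof in \cite{P} passes through a third family of categories, the directed Brauer categories. Kan extensions relate these to the walled categories, and transfer functors relate them to the unwalled ones. Each step has its own comparison of Koszul complexes \cite[Theorems 11.2 and 11.4]{P}. The outcome is combined with the dual of a bimodule decomposition \cite[Theorem 3.12]{P}, which is obtained by constructing a surjection and comparing dimensions.

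The proof given here needs none of these constructions. It has two steps.
\begin{enumerate}
\item The norm map identifies the degree $n$ part of the Koszul complex of a module $M$, evaluated on $U$, with the semi-invariants of $\sym_2\wr\sym_n$ in $M(U\amalg\{1,1',\dots,n,n'\})$. The differential becomes one half of the contraction of the last pair $(n,n')$. In the walled case the group is $\sym_n$ and the factor one half is absent.
\item For the modules arising from $\amalg_*\diopd$, a semi-invariant has one component for each way of declaring the labels to be inputs or outputs. We keep one component per orbit, listing the input--output pairs last. This is the isomorphism. It commutes with the differentials because the last pair can be an input--output pair in exactly two ways, which contribute equally.
\end{enumerate}
This proves the comparison for all modules and all four twists (Theorem \ref{thm:compare}; cf.\ \cite[Theorem 12.5]{P}). From \cite{P,Pcyc,Pwall} we take only definitions.

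Powell points out that his isomorphism records only the action of $\kk\fb$. With the isomorphism above, the action of the whole upward Brauer category can be read off, on complexes and on homology (Proposition \ref{prop:action}). The first step also yields the other comparison results stated in the introduction of \cite{P}. In the statements below, $P^*$ is $\Lambda^*$ or $S^*$, and $K$ and $\Kw$ are the corresponding unwalled and walled Koszul complexes.

\begin{THM}
\label{THM:cyclic}
For a cyclic operad $\cpd$ with associated dioperad $\amalg^*\cpd$, there is a natural inclusion
\[
\amalg^*K(P^*\cpd)\hookrightarrow\Kw(P^*(\amalg^*\cpd))
\]
of complexes of modules over the twisted upward walled Brauer category. It splits as a map of complexes of $\kk(\tfb)$-modules, hence is injective in homology.
\end{THM}

\begin{COR}
\label{COR:unit}
For a dioperad $\diopd$ with unit, the homologies of $K(P^*(\amalg_*\diopd))$ and $\Kw(P^*\diopd)$ vanish in the presence of hairs, and
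\[
H_*K(P^*(\amalg_*\diopd))(\emptyset)\cong H_*\Kw(P^*\diopd)(\emptyset,\emptyset).
\]
\end{COR}

The inclusion in Theorem \ref{THM:cyclic} is \cite[Theorem 15.4]{P}, and Corollary \ref{COR:unit} for operads is \cite[Corollary 15.8]{P}.

The ingredients of our argument are known. Sorting pairs into three types, according to their position relative to the wall, is also the starting point of the proof of \cite[Theorem 3.12]{P}. The norm map, Frobenius reciprocity and Mackey's orbit decomposition are classical (see \cite[Chapter 7]{S} for the last two). A related result is Ward's intertwining theorem \cite[Theorem B]{W}, which expresses the Feynman transform of an exceptional push-forward as a left Kan extension. It applies, in particular, to the bar constructions of dioperads and cyclic operads; we do not use it. Our contribution is to work with semi-invariants from the outset, so that one orbit count deals with the underlying modules, the signs and the differential together.

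\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{sect:recollect} contains the definitions.
\item Sections \ref{sect:semi} and \ref{sect:compare} carry out the two steps above.
\item Section \ref{sect:graph} specializes to dioperads and proves Theorem \ref{THM:main}.
\item Section \ref{sect:complements}, on which Theorem \ref{THM:main} does not depend, treats the full module structure, Theorem \ref{THM:cyclic} and Corollary \ref{COR:unit}.
\end{itemize}

\section{Brauer categories and Koszul complexes}
\label{sect:recollect}

This section fixes notation. The definitions are those of \cite[Sections 2, 3 and 10]{P}.

\begin{hyp}
The field $\kk$ has characteristic zero, and $\epsilon,\delta\in\{1,-1\}$ are two fixed signs.
\end{hyp}

We write $\fb$ for the groupoid of finite sets, $\n$ for $\{1,\dots,n\}$, and $(-)^\sharp$ for linear duality. A $\kk\fb$-module is a functor from $\fb$ to vector spaces. The tensor product $\otimes_{\kk\fb}$ is the direct sum of the tensor products over $\kk\aut(X)$, for one set $X$ of each cardinality; these sets may be chosen freely. The same conventions apply to $\tfb$.

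\begin{nota}
For a finite set $I$, let $I'=\{i'\mid i\in I\}$ be a disjoint copy, and put $\overline I=I\amalg I'$. The group $W_I=\sym_2\wr\sym_I$ acts on $\overline I$. It is generated by the flips $\tau_i=(i\ i')$ and by $\sym_I$, acting diagonally. We write $W_n$ for $W_{\n}$.

Let $\chi$ be the character of $W_I$ with value $\epsilon$ on the flips and $\delta$ on the transpositions of $\sym_I$. For a subgroup $H\subset W_I$ and a $\kk H$-module $V$, the space of \emph{semi-invariants} is
\[
V^{H,\chi}=\{v\in V\mid hv=\chi(h)v\text{ for all }h\in H\}.
\]
The restriction of $\chi$ to $W_A\times W_B\subset W_{A\amalg B}$ is the product of the characters $\chi$ of the factors.
\end{nota}

\subsection{The categories and their modules}

The twisted upward Brauer category $\U=(\kk\ub)_{(\epsilon;\delta)}$ has finite sets as objects. The space $\U(U,X)$ is zero unless $|X|=|U|+2n$ for some $n\geq0$, called the degree. In that case it is spanned by classes $[g]$ of bijections $g:U\amalg\nn\to X$, with relations
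\begin{equation}
\label{eqn:relation}
[gh]=\chi(h)[g]\qquad(h\in W_n).
\end{equation}
Composition is given by $[g_2][g_1]=[g_2\circ(g_1\amalg\mathrm{id})]$, with the pairs of $g_1$ numbered before those of $g_2$. For distinct $s,t\in X$, the inclusion $X\setminus\{s,t\}\subset X$ and the pair $(s,t)$ define a morphism $\alpha_{st}$ of degree one. It satisfies $\alpha_{ts}=\epsilon\alpha_{st}$.

The walled category $\Uw=(\kk\uwb)_\delta$ has pairs of finite sets as objects. Its morphisms of degree $n$ are spanned by classes of bijections $g:(U_1\amalg\n,U_2\amalg\n')\to(X_1,X_2)$, with relations \eqref{eqn:relation} for $h\in\sym_n$ and the same rule for composition. Each $(s,t)\in X_1\times X_2$ defines a morphism $\beta_{st}$ of degree one with target $(X_1,X_2)$.

The downward categories are the opposite ones. A $(\kk\db)_{(\epsilon;-\delta)}$-module is thus a $\kk\fb$-module $M$ with \emph{contractions} $c_{st}:M(X)\to M(X\setminus\{s,t\})$, natural with respect to bijections, such that
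\begin{equation}
\label{eqn:contractions}
c_{ts}=\epsilon\,c_{st},\qquad c_{st}c_{uv}=-\delta\,c_{uv}c_{st}
\end{equation}
for distinct $s,t,u,v$. A $(\kk\dwb)_{-\delta}$-module is a $\kk(\tfb)$-module $F$ with natural contractions
\[
c_{st}:F(X_1,X_2)\to F(X_1\setminus\{s\},X_2\setminus\{t\}),\qquad (s,t)\in X_1\times X_2,
\]
satisfying the second relation. The letters $M$ and $F$ always denote modules of these two kinds.

\subsection{The Koszul complexes}

The second Koszul complexes of \cite{P} are
\[
K(M)=\U^\sharp\otimes_{\kk\fb}M,\qquad \Kw(F)=(\Uw)^\sharp\otimes_{\kk(\tfb)}F.
\]
Explicitly, $K_n(M)(U)$ is spanned by tensors $\phi\otimes v$ with $\phi\in\U(U,X)^\sharp$, $v\in M(X)$ and $|X|=|U|+2n$. The differential is
\begin{equation}
\label{eqn:d}
d(\phi\otimes v)=\sum_{\{s,t\}\subset X}\phi(\alpha_{st}\circ-)\otimes c_{st}v,
\end{equation}
where the sum is over two-element subsets; a summand does not depend on the order of $s$ and $t$. A morphism $f$ of $\U$ acts by $\phi\otimes v\mapsto\phi(-\circ f)\otimes v$. The complex $\Kw(F)$ of $\Uw$-modules is defined in the same way, using $\beta_{st}$ and summing over $(s,t)\in X_1\times X_2$.

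Finally, $\amalg_*\op\U^{\otimes2}$ is the bimodule
\[
(U,(X_1,X_2))\mapsto\bigoplus_{U=U_1\amalg U_2}\U(U_1,X_1)\otimes\U(U_2,X_2),
\]
where decompositions are always ordered. For a $\kk(\tfb)$-module $N$, we abbreviate
\[
T(N)=(\amalg_*\op\U^{\otimes2})^\sharp\otimes_{\kk(\tfb)}N.
\]
The functor $T$ is exact, by Maschke's theorem. It is applied to complexes termwise, with differential $T(d)$. The summand formed from morphisms of degrees $a$ and $b$ and from $N_m$ is placed in degree $a+b+m$.

\section{Koszul complexes as semi-invariants}
\label{sect:semi}

The aim of this section is to remove the duals from $K$, $\Kw$ and $T$. All three are instances of the following standard fact.

\begin{lem}
\label{lem:norm}
Let $H\subset G$ be finite groups, $\chi:H\to\{\pm1\}$ a character, and $L=\kk G\otimes_{\kk H}\chi$, spanned by the classes $[g]=g\otimes1$. For every $\kk G$-module $V$, there is an isomorphism
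\[
\nu:L^\sharp\otimes_{\kk G}V\longrightarrow V^{H,\chi},\qquad
\phi\otimes v\longmapsto\sum_{g\in G}\phi([g])\,g^{-1}v.
\]
\end{lem}

\begin{proof}
The domain is the space of $G$-coinvariants of $\Hom_\kk(L,V)$. Since $|G|$ is invertible, the norm $\sum_g g^{-1}$ maps it isomorphically onto $\Hom_{\kk G}(L,V)$. Evaluation at $[1]$ identifies the latter with $V^{H,\chi}$. The composite is $\nu$.
\end{proof}

\begin{prop}
\label{prop:model}
There are isomorphisms, natural in the modules and with respect to bijections of $U$ and of $(U_1,U_2)$:
\begin{align}
K_n(M)(U)&\cong M(U\amalg\nn)^{W_n,\chi},\label{eqn:K}\\
\Kw_n(F)(U_1,U_2)&\cong F(U_1\amalg\n,U_2\amalg\n')^{\sym_n,\chi},\label{eqn:Kw}\\
T(N)(U)&\cong\bigoplus_{U=U_1\amalg U_2}\ \bigoplus_{a,b\geq0}
N(U_1\amalg\overline{\mathbf a},U_2\amalg\overline{\mathbf b})^{W_a\times W_b,\chi}.\label{eqn:T}
\end{align}
In degree $n\geq1$, the differential corresponds to $\frac12c_{nn'}$ in \eqref{eqn:K} and to $c_{nn'}$ in \eqref{eqn:Kw}.
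\end{prop}

\begin{proof}
For \eqref{eqn:K}, set
\[
\nu(\phi\otimes v)=\sum_g\phi([g])\,g^{-1}v,
\]
summing over all bijections $g:U\amalg\nn\to X$. This is natural in $M$ and $U$. Taking $X=U\amalg\nn$, it is the isomorphism of Lemma \ref{lem:norm} for $G=\aut(X)$ and $H=W_n$.

The same formula gives \eqref{eqn:Kw}, with $G=\aut(U_1\amalg\n)\times\aut(U_2\amalg\n')$ and $H=\sym_n$. It also gives each summand of \eqref{eqn:T}, with $G=\aut(U_1\amalg\overline{\mathbf a})\times\aut(U_2\amalg\overline{\mathbf b})$ and $H=W_a\times W_b$.

To give a bijection $g:U\amalg\nn\to X$ is to give the ordered pair $(s,t)=(g(n),g(n'))$ together with the restriction $g_0:U\amalg\overline{\mathbf{n-1}}\to X\setminus\{s,t\}$. We have $[g]=\alpha_{st}[g_0]$ and, by naturality, $g_0^{-1}c_{st}=c_{nn'}g^{-1}$. Writing \eqref{eqn:d} as half the sum over ordered pairs, we obtain
\[
\nu d(\phi\otimes v)=\frac12\sum_{(s,t)}\sum_{g_0}\phi(\alpha_{st}[g_0])\,g_0^{-1}c_{st}v
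=\frac12\,c_{nn'}\sum_g\phi([g])\,g^{-1}v=\frac12\,c_{nn'}\,\nu(\phi\otimes v).
\]
The walled differential is already a sum over ordered pairs, so there the same calculation has no factor $\frac12$.
\end{proof}

From now on, we treat these isomorphisms as identifications.

\section{Comparing Koszul complexes}
\label{sect:compare}

This section proves the comparison for an arbitrary walled module $F$.

\begin{defn}
\label{defn:J}
A \emph{colouring} of a finite set $X$ is a decomposition $\kappa=(X_1,X_2)$ of $X$. The $(\kk\db)_{(\epsilon;-\delta)}$-module $JF$ is given by $JF(X)=\bigoplus_\kappa F(\kappa)$, summed over the colourings of $X$. On the summand $F(X_1,X_2)$, its contraction $c_{st}$ is
\[
\begin{cases}
c_{st}&\text{if }s\in X_1,\ t\in X_2,\\
\epsilon\,c_{ts}&\text{if }t\in X_1,\ s\in X_2,\\
0&\text{if $s$ and $t$ have the same colour.}
\end{cases}
\]
\end{defn}

The relations \eqref{eqn:contractions} follow at once from the relation for $F$. This is the module denoted by $\mathsf{d}\mathcal{J}_{(\epsilon;-\delta)}F$ in \cite[Section 6.3]{P}.

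\begin{thm}
\label{thm:compare}
There is a natural isomorphism of complexes of $\kk\fb$-modules
\[
K(JF)\cong T(\Kw(F)).
\]
Consequently, $H_*K(JF)\cong T(H_*\Kw(F))$.
\end{thm}

\begin{proof}
By \eqref{eqn:K}, an element $x\in K_n(JF)(U)$ is a family of vectors $x_\kappa\in F(\kappa)$, indexed by the colourings of $U\amalg\nn$, such that
\begin{equation}
\label{eqn:family}
x_{h\kappa}=\chi(h)\,h\,x_\kappa\qquad(h\in W_n).
\end{equation}
Such a family amounts to its values at one colouring in each $W_n$-orbit. The only condition on each value is that it be semi-invariant under the stabilizer.

An orbit is specified by the induced colouring $(U_1,U_2)$ of $U$ and by the numbers $a$, $b$, $m$ of pairs $\{i,i'\}$ that lie in $X_1$, lie in $X_2$, or meet both. Cut $\n$ into consecutive intervals $A<B<C$ of lengths $a,b,m$. We represent the orbit by the \emph{standard colouring}
\[
\kappa=(U_1\amalg\overline A\amalg C,\ U_2\amalg\overline B\amalg C'),
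\]
whose stabilizer is $W_A\times W_B\times\sym_C$. Identify $A,B,C$ with $\mathbf a,\mathbf b,\mathbf m$, preserving the order. By \eqref{eqn:Kw},
\[
F(\kappa)^{W_A\times W_B\times\sym_C,\chi}
=\Kw_m(F)(U_1\amalg\overline{\mathbf a},U_2\amalg\overline{\mathbf b})^{W_a\times W_b,\chi}.
\]
By \eqref{eqn:T}, the direct sum of these spaces over all orbits is the degree $n$ part of $T(\Kw(F))(U)$. Restriction to the standard colourings is therefore a graded isomorphism $K(JF)\to T(\Kw(F))$, natural in $F$ and $U$.

It remains to compare the differentials. Let $x\in K_n(JF)(U)$, write $c=c_{nn'}$ and $\tau=\tau_n$, and let $\kappa$ be a standard colouring of $U\amalg\overline{\mathbf{n-1}}$, of type $(a,b,m)$. It has four extensions to $U\amalg\nn$. The two that give $n$ and $n'$ the same colour contribute nothing to $cx$. The others are the standard colouring $\kappa^+$ of type $(a,b,m+1)$ and its flip $\tau\kappa^+$. Now $x_{\tau\kappa^+}=\epsilon\tau x_{\kappa^+}$ by \eqref{eqn:family}, while $c\tau=c_{n'n}=\epsilon c$ on $JF$. Hence
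\[
(dx)_\kappa=\tfrac12\big(c\,x_{\kappa^+}+c\,x_{\tau\kappa^+}\big)
=\tfrac12(1+\epsilon^2)\,c\,x_{\kappa^+}=c\,x_{\kappa^+}.
\]
The right hand side is the contraction in $F$ of the last of the $m+1$ pairs crossing the wall. By Proposition \ref{prop:model}, this is the differential of $\Kw(F)$ applied to $x_{\kappa^+}$, as required.

The statement on homology follows because $T$ is exact.
\end{proof}

\section{Application to graph complexes}
\label{sect:graph}

We now specialize to the modules defined by cyclic operads and dioperads, as in \cite[Sections 7 and 8]{P}. In this section, $\delta=-\epsilon$. The even case is $\epsilon=-1$ and the odd case is $\epsilon=1$.

\subsection{The modules}

A cyclic operad is a $\kk\fb$-module $\cpd$, with $\cpd(\emptyset)=0$, equipped with natural associative compositions
\[
\circ_{st}:\cpd(X)\otimes\cpd(Y)\to\cpd((X\amalg Y)\setminus\{s,t\}),\qquad s\in X,\ t\in Y,
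\]
such that $x\circ_{st}y=y\circ_{ts}x$. A dioperad \cite{G} is a $\kk(\tfb)$-module $\diopd$, whose two variables label inputs and outputs. It has natural associative compositions $x\circ_{st}y$, defined when $s$ is an input of $x$ and $t$ is an output of $y$. As in \cite{P}, we require $\diopd(\emptyset,\emptyset)=0$, but impose no unit and no positivity condition.

The cyclic operad $\amalg_*\diopd$ has values $\bigoplus_{X=X_1\amalg X_2}\diopd(X_1,X_2)$. Its composition $x\circ_{st}y$ is
\begin{itemize}
\item the composite $x\circ_{st}y$ in $\diopd$, if $s$ is an input and $t$ is an output;
\item the composite $y\circ_{ts}x$ in $\diopd$, if $t$ is an input and $s$ is an output;
\item zero otherwise.
\end{itemize}

Let $P^*$ be the symmetric algebra $S^*$ if $\epsilon=1$, and the exterior algebra $\Lambda^*$ if $\epsilon=-1$, formed using Day convolution. Thus $P^k\cpd(X)$ is spanned by monomials $x_1\cdots x_k$ with $x_i\in\cpd(S_i)$ and $X=\amalg_iS_i$. Monomials are multilinear, and exchanging two factors multiplies a monomial by $\epsilon$. We say that $x_i$ \emph{carries} the labels in $S_i$. The description of $P^k\diopd$ is the same, with inputs and outputs.

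In both cases, $c_{st}$ annihilates a monomial in which one factor carries both $s$ and $t$. Any other monomial can be reordered as $w\,x\,y$, where $w$ is a monomial, $x$ carries $s$ and $y$ carries $t$. Then
\begin{equation}
\label{eqn:operadic}
c_{st}(w\,x\,y)=w\,(x\circ_{st}y).
\end{equation}
This makes $P^*\cpd$ a $(\kk\db)_{(\epsilon;\epsilon)}$-module and $P^*\diopd$ a $(\kk\dwb)_\epsilon$-module. The hairy graph complexes of \cite{P} are, by definition, $K(P^*\cpd)$ and $\Kw(P^*\diopd)$.

\begin{rem}
The relations \eqref{eqn:contractions} can be checked on monomials. The first is the symmetry of $\circ_{st}$ in $\cpd$. In the second, both sides vanish if a pair lies in one factor or if the two pairs join the same two factors. If the pairs involve four factors, the two orders of contraction differ by exchanging two factors. If they involve three, the relation is associativity.
\end{rem}

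\subsection{The comparison}

\begin{lem}
\label{lem:modules}
There is a natural isomorphism of $(\kk\db)_{(\epsilon;\epsilon)}$-modules $P^*(\amalg_*\diopd)\cong J(P^*\diopd)$.
\end{lem}

\begin{proof}
Evaluated on $X$, both sides are spanned by monomials in elements of $\diopd$ whose labels partition $X$, with the same relations. Such a monomial lies in the summand of $J(P^*\diopd)$ indexed by its set of inputs and its set of outputs.

If $s$ and $t$ are carried by one factor, or are both inputs, or are both outputs, then $c_{st}$ is zero on both sides. If $s$ is an input of one factor and $t$ is an output of another, then it is given by \eqref{eqn:operadic} on both sides. The remaining case follows from this one, since $c_{st}=\epsilon c_{ts}$ on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Lemma \ref{lem:modules} and Theorem \ref{thm:compare} give
\[
K(P^*(\amalg_*\diopd))\cong T(\Kw(P^*\diopd)),\qquad
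H_*K(P^*(\amalg_*\diopd))\cong T(H_*\Kw(P^*\diopd)).
\]
Taking $(\epsilon;\delta)=(-;+)$ gives the first line of the theorem, and taking $(+;-)$ gives the second.
\end{proof}

\begin{rem}
The factors of a monomial are the vertices of a graph, the pairs $(i,i')$ are its edges, and $U$ labels its hairs. The isomorphism cuts each input--input edge and each output--output edge into two hairs, which $T$ pairs up again. It preserves both the degree $n$ and the number $k$ of vertices, so Theorem \ref{THM:main} holds for either grading.
\end{rem}

\section{Complements}
\label{sect:complements}

This section gives three further consequences of Proposition \ref{prop:model}. The signs $\epsilon$ and $\delta$ are arbitrary, except that $\delta=-\epsilon$ whenever $P^*$ appears.

\subsection{The full module structure}

For $s,t\notin U$ and $i\in\n$, let $r_i:U\amalg\nn\to U\amalg\{s,t\}\amalg\overline{\mathbf{n-1}}$ be the bijection that renames $(i,i')$ as $(s,t)$, renumbers the other pairs in order, and fixes $U$.

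\begin{lem}
\label{lem:action}
The morphism $\alpha_{st}:U\to U\amalg\{s,t\}$ acts on $K_n(M)(U)$ as $\delta^{i-1}r_i$, for any $i\in\n$, and as zero if $n=0$. The same holds for $\beta_{st}$ acting on $\Kw_n(F)$.
\end{lem}

\begin{proof}
For a bijection $g:U\amalg\{s,t\}\amalg\overline{\mathbf{n-1}}\to X$, we have $[g]\alpha_{st}=[gr_1]$. Therefore
\[
\nu\big(\phi(-\circ\alpha_{st})\otimes v\big)=\sum_g\phi([gr_1])\,g^{-1}v=r_1\,\nu(\phi\otimes v).
\]
The bijections $r_1$ and $r_i$ differ by a cycle of length $i$ in $\sym_n$, which acts on semi-invariants by $\delta^{i-1}$. The walled case is identical.
\end{proof}

\begin{prop}
\label{prop:action}
Let $N$ be $\Kw(F)$ or $H_*\Kw(F)$, and transport the $\U$-action to $T(N)$ using Theorem \ref{thm:compare}. Let $y\in T(N)(U)$ have components $y_{U_1,U_2,a,b}$ in \eqref{eqn:T}. For a colouring $(V_1,V_2)$ of $U\amalg\{s,t\}$, put $U_j=V_j\cap U$. Then
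\[
(\alpha_{st}y)_{V_1,V_2,a,b}=
\begin{cases}
r\,y_{U_1,U_2,a+1,b}&s,t\in V_1,\\
\delta^{a}\,r\,y_{U_1,U_2,a,b+1}&s,t\in V_2,\\
\delta^{a+b}\,\beta_{st}\,y_{U_1,U_2,a,b}&s\in V_1,\ t\in V_2,\\
\epsilon\,\delta^{a+b}\,\beta_{ts}\,y_{U_1,U_2,a,b}&t\in V_1,\ s\in V_2.
\end{cases}
\]
Here $r$ renames the first pair of $\overline{\mathbf{a+1}}$ (respectively $\overline{\mathbf{b+1}}$) as $(s,t)$, and renumbers the others in order.
\end{prop}

\begin{proof}
For $N=\Kw(F)$, apply Lemma \ref{lem:action} with $i=1$, $i=a+1$ and $i=a+b+1$ in the first three cases. These choices make $r_i$ carry a standard colouring to the standard colouring under consideration. In the third case, $r_i$ renames the first pair crossing the wall, which is the action of $\beta_{st}$. The fourth case follows from $\alpha_{st}=\epsilon\alpha_{ts}$.

The formulas are natural in the $\Uw$-module $N$ and $T$ is exact, so they pass to homology.
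\end{proof}

In particular, the $\Uw$-module $H_*\Kw(P^*\diopd)$ determines $H_*K(P^*(\amalg_*\diopd))$ as a $\U$-module.

\subsection{The cyclic case}

We write $\amalg^*$ for restriction along $(X_1,X_2)\mapsto X_1\amalg X_2$, keeping the contractions $c_{st}$ and compositions $\circ_{st}$, and letting $\beta_{st}$ act as $\alpha_{st}$. On modules, these are the functors $\upsilon^*$ and $\mathsf{d}\upsilon^*$ of \cite{P}. The retraction below averages over the directions of the edges, a device familiar from directed graph complexes (cf.\ \cite{Wi}).

\begin{proof}[Proof of Theorem \ref{THM:cyclic}]
The modules $P^*(\amalg^*\cpd)$ and $\amalg^*P^*\cpd$ have the same monomials and the same contractions \eqref{eqn:operadic}. So it suffices to compare $\amalg^*K(M)$ with $\Kw(\amalg^*M)$, for arbitrary $M$.

In degree $n$, evaluated on $(U_1,U_2)$, these are the semi-invariants of $W_n$ and of its subgroup $\sym_n$ in the same space $M(U_1\amalg U_2\amalg\nn)$. Their differentials are $\frac12c_{nn'}$ and $c_{nn'}$. Hence the inclusion multiplied by $2^{-n-|U_1|}$ is a chain map. It is $\Uw$-linear by Lemma \ref{lem:action}, since $\beta_{st}$ preserves $n+|U_1|$.

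The operator $e_n=\prod_{i=1}^n\frac12(1+\epsilon\tau_i)$ projects the $\sym_n$-semi-invariants onto the $W_n$-semi-invariants. It satisfies $c_{nn'}e_n=e_{n-1}c_{nn'}$, because $c_{nn'}\tau_n=\epsilon c_{nn'}$. Thus $2^{n+|U_1|}e_n$ is a retraction of complexes of $\kk(\tfb)$-modules.
\end{proof}

\subsection{Dioperads with unit}

A unit of $\diopd$ is an element with one input and one output, composition with which only renames a label. We write it as $1_{p,q}$ when its input is $p$ and its output is $q$. The homotopy below is the usual insertion of a unit in a bar complex; for cyclic operads, the corresponding vanishing result is \cite[Theorem 10.1]{Pcyc}.

\begin{proof}[Proof of Corollary \ref{COR:unit}]
We first show that $\Kw(P^*\diopd)(U_1,U_2)$ is contractible if there is a label $u\in U_1\amalg U_2$. Let $z$ be a monomial carrying $u$, let $s,t$ be new labels, and write $z^{u\to s}$ for $z$ with $u$ renamed $s$. Put
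\[
\theta_{st}z=z^{u\to s}\,1_{u,t}\quad\text{if }u\in U_1,\qquad
\theta_{st}z=\epsilon\,z^{u\to t}\,1_{s,u}\quad\text{if }u\in U_2.
\]
By \eqref{eqn:operadic}, we have $c_{st}\theta_{st}=\mathrm{id}$. We also have $c_{pq}\theta_{st}=\epsilon\,\theta_{st}c_{pq}$ for any input $p$ and output $q$ of $z$ other than $u$.

For $z$ of degree $n$ in \eqref{eqn:Kw} and $i\in\mathbf{n+1}$, define $\theta_iz$ by renumbering the pairs of $z$ in order by $\mathbf{n+1}\setminus\{i\}$ and then applying $\theta_{ii'}$. The element
\[
hz=\sum_{i=1}^{n+1}\delta^{n+1-i}\,\theta_iz=\frac1{n!}\sum_{\sigma\in\sym_{n+1}}\chi(\sigma)\,\sigma\,\theta_{n+1}z
\]
is semi-invariant. Contracting its last pair and using $\epsilon\delta=-1$ gives
\[
dhz=z+\epsilon\delta\sum_{i=1}^n\delta^{n-i}\,\theta_i\,c_{nn'}z=z-hdz.
\]
So $H_*\Kw(P^*\diopd)$ is supported on $(\emptyset,\emptyset)$. For a module $N$ with this support, \eqref{eqn:T} shows that $T(N)$ is supported on $\emptyset$, with value $N(\emptyset,\emptyset)$. Theorem \ref{THM:main} completes the proof.
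\end{proof}

\end{document}
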